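\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}

\title{The exact threshold for decomposing complete multigraphs into stars of varying sizes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
For each $\lambda\geq2$, Cameron and Horsley found a constant $\alpha'$ such that $\lambda K_n$ decomposes into stars of any prescribed sizes that have the right sum and are at most $\alpha'(n-1)$. They showed that the problem is $\mathsf{NP}$-complete for any larger constant. We determine, for every $\lambda\geq2$ and every $n$, the largest bound on the sizes that guarantees a decomposition. We then consider sizes up to $\alpha'(n-1)+k$. With parameter $k$, the problem is fixed-parameter tractable when $\lambda$ is even, and is in $\mathsf{XP}$ but $\mathsf{W}[1]$-hard when $\lambda$ is odd. Under the Exponential Time Hypothesis, polynomial time solvability ends as soon as $k$ is unbounded when $\lambda$ is odd, and at a polylogarithmic value of $k$ when $\lambda$ is even. For even $\lambda\geq8$ this value is $(\log n)^{1+o(1)}$.
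\end{abstract}

\section{Introduction}

A \emph{star of size $x$} is a copy of $K_{1,x}$ with a distinguished vertex of degree $x$, called its \emph{centre}. We write $\lambda K_V$, or $\lambda K_n$ if $|V|=n$, for the multigraph in which any two vertices of $V$ are joined by $\lambda$ edges. For a multiset $M$ of positive integers, $\sigma(M)$ denotes its sum and $\sigma_i(M)$ the sum of its $i$ largest elements (of all its elements if $i>|M|$). Fix an integer $\lambda\geq2$. An \emph{instance of order $n$} is a multiset $M$ of integers from $\{1,\ldots,n-1\}$ with $\sigma(M)=\lambda\binom n2$. It is \emph{feasible} if the edges of $\lambda K_n$ can be partitioned into stars whose multiset of sizes is $M$.

Feasibility was characterised by Tarsi \cite{Tarsi} when all the sizes are equal. The corresponding problem for $\lambda=1$ and arbitrary sizes was solved by Lonc \cite{Lonc} and again by Lin and Shyu \cite{LinShyu}. The general problem was taken up by Cameron and Horsley \cite{CH}. Let
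\[\alpha'=\begin{cases}\frac{\lambda}{\lambda+1}&\text{if $\lambda$ is odd,}\\ 1-\frac2\lambda(3-2\sqrt2)&\text{if $\lambda$ is even.}\end{cases}\]
They proved that all instances with $\max(M)\leq\alpha'(n-1)$ are feasible, and that for each constant $\alpha>\alpha'$ it is $\mathsf{NP}$-complete to decide the feasibility of instances with $\max(M)\leq\alpha(n-1)$. More recently, Hajebi and Javadi \cite{HJ} studied the parameterised complexity of star decompositions of simple graphs, with parameters such as treewidth, vertex cover number and the number of distinct sizes.

The theorem of Cameron and Horsley places two events within $o(n)$ of $\alpha'n$: the appearance of infeasible instances and the onset of computational hardness. We locate the first exactly and show that the second comes later. For an integer $d\geq0$, let $F_\lambda(d)=\max(2,(\lambda+1)d+1)$ if $\lambda$ is odd, and if $\lambda=2\ell$ let
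\[F_\lambda(d)=\min_{y\in\{1,2,\ldots\}}\ \frac1y\min\Big\{\big(\ell(y+d+1)-1\big)(2y+d+3),\ (y+\ell d)\big((\ell+1)(y+1)+d+1\big)\Big\}.\]

\begin{theorem}\label{T:exact}
Let $\lambda\geq2$, $n\geq2$ and $0\leq d\leq n-2$ be integers. Every instance $M$ of order $n$ with $\max(M)\leq n-1-d$ is feasible if and only if $n-1\leq F_\lambda(d)$. When this holds, the decompositions can be constructed in polynomial time.
\end{theorem}

For odd $\lambda$, sufficiency is \cite[Lemma 13]{CH} apart from one small case, and we add only the converse. The substance of Theorem~\ref{T:exact} is the even case. For example, when $\lambda=2$ and $d=0,1,2,3$ it gives the sharp conditions $n\leq6,13,19,25$, where \cite{CH} requires $n\leq1,6,12,18$. Neither expression in the minimum can be omitted: for $\lambda=4$ the second determines $F_4(1)=22$ and the first determines $F_4(d)$ for large $d$.

Our second result concerns instances beyond the threshold. We abbreviate the Exponential Time Hypothesis of \cite{IPZ} to ETH. Implicit constants may depend on $\lambda$ throughout.

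\begin{theorem}\label{T:param}
Fix $\lambda\geq2$ and consider instances with $\max(M)\leq\alpha'(n-1)+k$, where $k\geq2$ is an integer. There is a computable function $f$ for which the following hold.
\begin{itemize}
\item[\textup{(a)}] If $\lambda$ is odd, feasibility can be decided in time $f(k)+n^{O(k)}$. The problem is $\mathsf W[1]$-hard with parameter $k$, and under ETH the exponent $O(k)$ cannot be replaced by $o(k)$.
\item[\textup{(b)}] If $\lambda$ is even, feasibility can be decided in time $f(k)+k^{O(k)}n^{O(1)}$.
\end{itemize}
\end{theorem}

To describe where hardness begins, let $g$ be a nondecreasing function with nonnegative integer values such that $g(n)$ is computable in time polynomial in $n$.

\begin{description}[itemsep=0mm,parsep=0mm,topsep=1mm]
\item[\textmd{\textsc{$(\lambda,g)$-star excess}}]
\item[\textmd{\textit{Instance:}}] An integer $n$ and an instance $M$ of order $n$ with $\max(M)\leq\alpha'(n-1)+g(n)$.
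\item[\textmd{\textit{Question:}}] Is $M$ feasible?
\end{description}

\begin{theorem}\label{T:window}
Fix $\lambda\geq2$ and $\eps>0$. The problem \textsc{$(\lambda,g)$-star excess} has the following properties.
\begin{itemize}
\item[\textup{(a)}] It is $\mathsf{NP}$-complete if $g(n)=\Omega(n^\eps)$.
\item[\textup{(b)}] For odd $\lambda$, it is in $\mathsf P$ if $g$ is bounded. Unless $\mathsf{FPT}=\mathsf W[1]$ (which would contradict ETH), it is not in $\mathsf P$ if $g$ is unbounded.
\item[\textup{(c)}] For even $\lambda$, it is in $\mathsf P$ if $g(n)=O(\log n/\log\log n)$. Under ETH, it is not in $\mathsf P$ if $g(n)=\Omega(\log^{2+\eps}n)$, or if $\lambda\geq8$ and $g(n)=\Omega(\log^{1+\eps}n)$.
\end{itemize}
\end{theorem}

We build on several ideas from \cite{CH}: merging small stars, choosing centres by exchanges that even out the loads, and then finding the stars with a flow. Our reductions, and the infeasible instances behind the first expression in $F_{2\ell}$, are adapted from \cite[Lemmas 11 and 15]{CH}. The main new ingredient is Lemma~\ref{L:structure}, an exact inequality that holds whenever a well-balanced choice of centres fails. It yields both the threshold and the structure of infeasible instances near it.

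\section{Preliminaries}

From now on $|V|=n$, $N=n-1$, $\ell=\lfloor\lambda/2\rfloor$ and $x^+=\max(x,0)$. The \emph{deficiency} of a size $x$ is $N-x$. An \emph{assignment} of an instance $M$ is a partition of it into multisets $M_v$ for $v\in V$. It is \emph{realisable} if some decomposition has stars of sizes $M_v$ centred at $v$ for each $v$. By \cite[Theorem 2]{CH}, one can test this and construct the decomposition in polynomial time. A star not centred at $v$ has at most one edge at $v$, so every realisable assignment satisfies
\begin{equation}\label{E:degree}
\lambda N\leq\sigma(M_v)+|M|-|M_v|\qquad\text{for each }v\in V.
\end{equation}

To realise an assignment we orient $\lambda K_V$ and apply the following form of the Gale--Ryser theorem to the edges leaving each vertex (see \cite[Lemma 7]{CH}).

\begin{lemma}\label{L:GR}
Suppose $v$ is joined to $r$ other vertices by $\mu_1,\ldots,\mu_r\geq0$ edges, and let $X$ be a multiset of positive integers with $\sigma(X)=\sum_j\mu_j$. These edges decompose into stars centred at $v$ with sizes $X$ if and only if, for all $i\geq1$,
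\[\sigma_i(X)\leq\sum_j\min(i,\mu_j),\qquad\text{or equivalently}\qquad\sum_j(\mu_j-i)^+\leq\sigma(X)-\sigma_i(X).\]
In particular, they do so if $\max(X)\leq r$ and the $\mu_j$ differ by at most one.
\end{lemma}

We also use Landau's theorem \cite{Landau}: integers $c_v$ with sum $\binom n2$ are the out-degrees of a tournament on $V$ if and only if
\begin{equation}\label{E:Landau}
\sum_{v\in X}\big(c_v-\tfrac N2\big)\geq-\tfrac12|X|(n-|X|)\qquad\text{for all }X\subseteq V.
\end{equation}
The left side equals $\frac1n\sum_{u\in X,\,v\notin X}(c_u-c_v)$, so \eqref{E:Landau} holds if the $c_v$ differ by at most $n/2$.

To \emph{merge} two elements is to replace them by their sum. Since stars can be split, an instance is feasible if some instance obtained from it by merging is feasible. Call an instance \emph{$m$-reduced} if its elements are at most $m$ and any two of them sum to more than $m$. Any instance with elements at most $m$ can be made $m$-reduced by merging.

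\section{Proof of Theorem~\ref{T:exact}}

In the lemmas of this section $\lambda=2\ell$. Given an assignment, put
\[w_v=\sigma(M_v)-\ell N\qquad\text{and}\qquad p_v=\ell N-\sigma_\ell(M_v).\]
Then $\sum_vw_v=0$ and $p_v\geq\max(0,-w_v)$. If $|M_v|=\ell$, then $p_v=-w_v$ is the total deficiency of $M_v$. Call $S\subseteq V$ an \emph{obstruction} if
\begin{equation}\label{E:obs}
\sum_{v\in S}w_v>\sum_{v\notin S}\min(p_v,|S|).
\end{equation}

\begin{lemma}\label{L:digraph}
An assignment is realisable if there is a digraph on $V$, without loops or repeated arcs, such that $\deg^+(v)-\deg^-(v)=w_v$ and $\deg^-(v)\leq p_v$ for all $v$. Such a digraph exists if there is no obstruction.
\end{lemma}

\begin{proof}
Begin with $\ell$ edges oriented each way between each pair of vertices, and for each arc $uv$ reverse an edge so that it points from $u$ to $v$. Now $\sigma(M_v)$ edges leave $v$. Their multiplicities lie in $\{\ell-1,\ell,\ell+1\}$ and at most $p_v$ of them equal $\ell-1$. The condition of Lemma~\ref{L:GR} is therefore trivial for $i\neq\ell$, and holds for $i=\ell$ by the definition of $p_v$.

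For the second statement, take vertices $v'$ with supply $p_v+w_v$ and $v''$ with demand $p_v$. Give $u'v''$ capacity $1$ if $u\neq v$ and infinite capacity if $u=v$. By the max-flow min-cut theorem, an integral flow meets the demands provided that $\sum_{v\in S}(p_v+w_v)\leq\sum_{v\in S}p_v+\sum_{v\notin S}\min(p_v,|S|)$ for all $S$. The pairs $uv$ with $u\neq v$ that carry flow form the required digraph.
\end{proof}

At a source or a sink of the digraph, the condition $\deg^-(v)\leq p_v$ follows from the other condition.

For an obstruction $S$, let $P=\{v\notin S:p_v>|S|\}$ and $R=V\setminus(S\cup P)$. From \eqref{E:obs}, $\sum_vw_v=0$ and $w_v\geq-p_v$ we get $\sum_{v\in P}w_v<-|P||S|$. Hence
\begin{equation}\label{E:low}
P\neq\emptyset\qquad\text{and}\qquad\min_vw_v<-|S|.
\end{equation}

Conditions (B1) and (B2) below define the equitable assignments of \cite{CH}. We add a third.

\begin{lemma}\label{L:balanced}
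For an $m$-reduced instance, one can find in polynomial time an assignment such that, for all $u,v\in V$,
\begin{itemize}[itemsep=0mm]
\item[\textup{(B1)}] $\ell\leq|M_v|\leq|M_u|+1$;
\item[\textup{(B2)}] $w_v-w_u\leq y-x$ whenever $x\in M_u$, $y\in M_v$ and $x<y$;
\item[\textup{(B3)}] $w_v-w_u\leq\min(M_v)$.
\end{itemize}
\end{lemma}

\begin{proof}
As $|M|\geq\ell n$, we can start with an assignment satisfying (B1). If (B2) fails, exchange $x$ and $y$. If (B3) fails and $|M_v|>|M_u|$, move $\min(M_v)$ to $M_u$. Each step preserves (B1) and decreases the polynomially bounded integer $\sum_vw_v^2$. When no step applies, it remains to check (B3) for $|M_v|\leq|M_u|$ and $w_v>w_u$. In that case some $y\in M_v$ exceeds some $x\in M_u$, and $w_v-w_u\leq y-x\leq m-x<\min(M_v)$.
\end{proof}

We call such an assignment \emph{balanced}. With $d=N-m$, define
\begin{align*}
\Phi(b,c)&=b\big(N-(\ell+1)c\big)-(N-b)(b+1-c+d)-(b+1)\\
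&=N(c-d-1)-b\big((\ell+2)c-b-d\big)-1.
\end{align*}
Substituting $c=y+d+1$ shows that
\begin{equation}\label{E:F}
N>F_\lambda(d)\iff\Phi(b,c)\geq0\text{ for some integers }c\geq d+2\text{ and }b\in\{\ell c-1,\ c+(\ell-1)d-1\}.
\end{equation}

\begin{lemma}\label{L:structure}
Suppose a balanced assignment of an $m$-reduced instance $M$ has an obstruction $S$. Let $d=N-m$ and $b=|S|$. Then $|M_v|\leq\ell+1$ for all $v$, $|M_v|=\ell$ for $v\in R$, $b\geq\ell d$, and one of the following holds.
\begin{itemize}
\item[\textup{(a)}] There are a vertex $u$ and integers $c$ and $\gamma$ such that $w_u<-b$, $N-\gamma\in M_u$, $d\leq c\leq\gamma$ and $c+(\ell-1)d\leq b+1\leq\ell c$, and such that the numbers
\[\Delta_v=\begin{cases}N-(\ell+1)c-w_v&\text{for }v\in S,\\ p_v-(b+1-c+d)&\text{for }v\in R\end{cases}\]
satisfy $\Delta_v\geq(\ell+1)(\gamma-c)$ on $S$, $\Delta_v\geq0$ on $R$, and
\begin{equation}\label{E:key}
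0\leq\sum_{v\in S\cup R}\Delta_v+(|P|-1)(c-d-1)\leq\Phi(b,c).
\end{equation}
\item[\textup{(b)}] $N>16\ell d$ and $|M|\leq\ell n+N/2-3$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $w_u=-a$ and $w_{v^*}=W$ be the least and greatest of the $w_v$. By \eqref{E:low}, $a>b$. By \eqref{E:obs} and (B3),
\[1\leq|P|<W\leq m-a<n-b,\]
so $R\neq\emptyset$. If $|M_v|>\ell$, then $p_v\geq\min(M_v)-w_v\geq a>b$ by (B3). Thus $|M_v|=\ell$ and $\ell d\leq p_v\leq b$ for $v\in R$. By (B1), all the multisets have at most $\ell+1$ elements, and $|M_{v^*}|=\ell+1$ because $W>0$.

Call an element of $M_u$ \emph{low} if it is less than $\max(M_{v^*})$. By (B2), a low element has deficiency at least $d+W+a$. In particular there is none if $|M_u|=\ell$, because $M_u$ then has total deficiency $a$.

\textbf{Case 1.} Suppose there are at most two low elements. We claim that $M_u$ has an element $N-\gamma$ that is not low and satisfies $\ell\gamma\geq a$. If $|M_u|=\ell$, take its smallest element. If $|M_u|=\ell+1$, its two smallest elements sum to more than $m$, so the other $\ell-1$ have total deficiency greater than $a-d>0$. Hence $\ell\geq2$, and the deficiency $\gamma$ of the third smallest element satisfies $(\ell-1)\gamma>a-d$ and $\gamma\geq d$. This proves the claim.

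Since $N-\gamma$ is not low, $W\leq N-(\ell+1)\gamma$. Each $v\in R$ has $p_v<\ell\gamma$ and so has an element greater than $N-\gamma$. Then (B2) gives $a-p_v\leq\gamma-d$. Put $c=\min(\gamma,b+1-(\ell-1)d)$. The stated bounds on $c$ follow from $\ell d\leq b<\ell\gamma$, and for $v\in R$ we have
\[b\geq p_v\geq\max(b+1-\gamma+d,\ \ell d)=b+1-c+d.\]
This gives the bounds on $\Delta_v$ and shows that $c-d-1\geq0$. Finally, as $|R|+|P|-1=N-b$, the upper bound in \eqref{E:key} is a rearrangement of $\sum_{v\in S}w_v\geq|P|b+\sum_{v\in R}p_v+1$. So (a) holds.

\textbf{Case 2.} Suppose there are at least three low elements. Then $|M_u|=\ell+1$ and the total deficiency $N+a$ of $M_u$ is at least $(\ell+1)d+3(W+a)$. Therefore
\begin{equation}\label{E:three}
3W+2a+\ell d\leq N.
\end{equation}
Since $W\geq2$, we obtain $|M|-\ell n\leq b+|P|\leq a+W-2\leq N/2-3$. Write $e=\ell d$. By \eqref{E:obs}, $bW>(N-b)e$. With \eqref{E:three} this gives
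\[3Ne<b(N+2e-2b)\leq\tfrac18(N+2e)^2,\]
so $N^2-20Ne+4e^2>0$. This is false for $e\leq N\leq16e$, and $e\leq b\leq N$. So (b) holds.
\end{proof}

Below the threshold, outcome (b) will be possible only when $d=0$. It can really occur there, and we handle it by allowing some vertices more than $\ell+1$ stars.

\begin{lemma}\label{L:small}
If $N\leq2\ell+3$, then every instance with $|M|\leq\ell n+N/2-3$ is feasible, and a decomposition can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $|M|=\ell n+s$, so that $M$ has total deficiency $sN$. Call an element \emph{full}, \emph{near} or \emph{short} according as its deficiency is $0$, $1$ or at least $2$. We will build a digraph in which every vertex is a source or a sink. Writing $\omega_v=\deg^+(v)-\deg^-(v)$, we will place the near and short elements so that the sum placed at each $v$ is
\begin{equation}\label{E:fill}
\text{at most $\ell N+\omega_v$ and congruent to $\omega_v$ modulo $N$.}
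\end{equation}
As $\sigma(M)=\ell nN$, the full elements are then exactly enough to raise every sum to $\ell N+\omega_v$, and Lemma~\ref{L:digraph} applies.

Partition $V$ into $A$ and $B$ with $|B|=s+1$. Note that $|B|\leq\ell$ and $|A|\geq N/2+3$. To \emph{export} some near elements from $v\in B$ is to place them at distinct vertices of $A$ and add arcs from $v$ to these vertices. Each vertex of $B$ will export at most once, so \eqref{E:fill} will hold on $A$.

\emph{Step 1.} Repeat the following while at least $N/2$ near elements remain. Go through the remaining near and short elements in nonincreasing order of deficiency, taking each one unless it would bring the deficiency taken above $N$. We reach exactly $N$. Indeed, the remaining deficiency is a positive multiple of $N$, and if a short element is passed over then more than $N/2$ has already been taken. At most $\lfloor N/2\rfloor\leq\ell+1$ of the elements taken are short. Place the first $\ell+1$ elements taken (all of them, if there are fewer) at an unused vertex $v$ of $B$, and export the rest from $v$. There is room because $N-\ell-1\leq|A|$, and \eqref{E:fill} holds at $v$.

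\emph{Step 2.} Repeat the following while at least $\ell+1$ short elements remain. List $\ell+1$ of them. Since $\ell+2>N/2$, two of the $\ell+2$ partial sums of their deficiencies are equal or consecutive modulo $N$. So a nonempty collection of them has deficiency $jN-\omega$ with $\omega\in\{-1,0,1\}$, and $j\geq1$ because the elements are short. Place this collection at an unused vertex $v$ of $B$. Then \eqref{E:fill} holds at $v$ provided we arrange that $\omega_v=\omega$.

\emph{Step 3.} Each repetition above consumed deficiency at least $N-1$, and $sN<(s+1)(N-1)$, so some $v_0\in B$ is unused. Place the remaining short elements at $v_0$ and export the remaining near elements from it. Join $v_0$ by a suitably directed arc to each vertex from Step 2 that has $\omega\neq0$. The congruence in \eqref{E:fill} holds at $v_0$ because it holds everywhere else. The sum at $v_0$ is at most $\ell N$ and $\omega_{v_0}\geq-s>-N$, so the inequality holds too. Finally, while there is a path $xv_0y$, replace it by the arc $xy$. This repeats no arc, since $x$ is incident with no other arc. It ends with $v_0$, like every other vertex, a source or a sink.
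\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:exact} when $\lambda$ is even}}]
Let $m=N-d$.

\textbf{`If' direction.} Suppose $N\leq F_\lambda(d)$. We may assume that $M$ is $m$-reduced. Take a balanced assignment. If it is realisable we are done, so suppose it has an obstruction and apply Lemma~\ref{L:structure}.

Suppose (a) holds. Then $\Phi(b,c)\geq0$ and $(\ell+2)c-b-d>0$, so $c\geq d+2$. As $\Phi$ is convex in $b$, it is nonnegative at an endpoint of the interval $c+(\ell-1)d-1\leq b\leq\ell c-1$. This contradicts \eqref{E:F}.

So (b) holds. If $d\geq1$, taking $y=2d$ gives $F_\lambda(d)\leq\ell(3d+1)(5d+3)/(2d)\leq16\ell d<N$, a contradiction. Hence $d=0$. Taking $y=1$ gives $N\leq F_\lambda(0)\leq2\ell+3$, and Lemma~\ref{L:small} provides the decomposition. All the steps take polynomial time.

\textbf{`Only if' direction.} Suppose $N>F_\lambda(d)$, and take $b$ and $c=y+d+1$ from \eqref{E:F}. Then $b+1=(j-1)d+(\ell-j+1)c$ for some $j\in\{1,\ell\}$. From $\Phi(b,c)\geq0$ we get $Ny>b(2y+d+3)$. As $b\geq y$, it follows that $b\leq N-2$ and $c<N$.

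Form a multiset from the following groups: $b$ groups of $\ell+1$ copies of $N-c$; $N-b$ groups of $j$ copies of $m$ and $\ell-j$ copies of $N-c$; and one group of $j-1$ copies of $m$ and $\ell-j+1$ copies of $N-c$. It has $\ell n+b$ elements and sum $\ell nN+\Phi(b,c)$. Mark its $j(n-b)-1$ copies of $m$, and then decrease elements, keeping them positive, to obtain an instance $M$.

Suppose $M$ has a realisable assignment. If $|M_v|<\ell$, the right side of \eqref{E:degree} is at most $(\ell-1)(N-1)+\ell n+b<2\ell N$. So every vertex has at least $\ell$ elements, and at least $n-b$ vertices have exactly $\ell$. One of these has at most $j-1$ marked elements and hence sum at most $\ell N-b-1$. This contradicts \eqref{E:degree}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorem~\ref{T:exact} when $\lambda$ is odd}}]
Let $m=N-d$. By \cite[Lemma 13]{CH}, a decomposition exists and can be found in polynomial time whenever $m\leq\frac{\lambda N+1}{\lambda+1}$, that is, whenever $N\leq(\lambda+1)d+1$. In the remaining case $(N,d)=(2,0)$, a $2$-reduced instance has a single $1$. It is feasible because $2K_3$ splits into three stars of size $2$, and $K_3$ into stars of sizes $2$ and $1$.

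Now let $N>F_\lambda(d)$ and take an instance with $\lceil\lambda\binom n2/m\rceil$ elements, each at most $m$. Suppose first that $d\geq1$. Since
\[\big((\ell+1)n-1\big)m-\lambda\tbinom n2=\tfrac n2\big(N-(\lambda+1)d\big)-m>0,\]
we have $|M|<(\ell+1)n$. In any assignment some vertex has at most $\ell$ elements, and there the right side of \eqref{E:degree} is at most $\lambda N-\ell d$. If $d=0$, then $n\geq4$ and so $|M|\leq(\ell+1)n-2$. Some two vertices then have at most $2\ell$ elements between them, too few to cover the $\lambda$ edges joining them.
\end{proof}

\section{Proof strategy for Theorems~\ref{T:param} and \ref{T:window}}

We treat the two parities in separate sections, giving first a reduction and then an algorithm. The reductions start from the following problem.

\begin{description}[itemsep=0mm,parsep=0mm,topsep=1mm]
\item[\textmd{\textsc{equal partition}}]
\item[\textmd{\textit{Instance:}}] Positive integers $q$, $a$ and $a_1,\ldots,a_t\leq a$, in unary, with $a_1+\cdots+a_t=qa$.
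\item[\textmd{\textit{Question:}}] Can $a_1,\ldots,a_t$ be split into $q$ classes, each with sum $a$?
\end{description}
We use the following known results on this exact form of bin packing.
\begin{itemize}
\item[(H1)] It is $\mathsf{NP}$-complete \cite{GJ}, and $\mathsf W[1]$-hard with parameter $q$ \cite{JKMS}.
\item[(H2)] Under ETH it cannot be solved in time $2^{o(t)}a^{o(q)}$, where factors depending only on $q$ are ignored \cite[Theorem 1.1]{BDW}.
\item[(H3)] For each fixed $\eps>0$, there is a polynomial time reduction from \textsc{3-sat} with $\nu$ clauses to instances with $t=O(\nu)$ and $a=O(\nu^{1+\eps})$ which, if solvable, are solvable with at most four numbers in each class. This is the reduction of Chen, Jansen and Zhang \cite[Section 2 and appendix]{CJZ}, stated there in the language of scheduling.
\end{itemize}

In the algorithms, $m=\lfloor\alpha'N\rfloor+k$ and $d=N-m$. If $n$ is bounded in terms of $k$ we search exhaustively, which accounts for the term $f(k)$. Otherwise we show that the instance is feasible, or that its feasibility is decided by the edges meeting a set $Q$ of $O(k)$ vertices. The next definition describes how those edges can be covered.

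Let $Q\subseteq V$, $q=|Q|$ and $n'=n-q$. A \emph{choice} on $Q$ consists of disjoint submultisets $M_u$ of $M$ for $u\in Q$ and, for each remaining element $x$, a set $Z_x\subseteq Q$ with $|Z_x|\leq x$. (Equal elements are regarded as distinct objects.) The remaining elements are called \emph{free}, and $z_u$ denotes the number of them with $u\in Z_x$. A choice is a \emph{scheme} if $\lambda K_Q$ has an orientation, with $\mu(u,u')$ edges from $u$ to $u'$, such that for each $u\in Q$
\begin{itemize}
\item[(S1)] $\sum_{u'}(\mu(u,u')-i)^+\leq\sigma(M_u)-\sigma_i(M_u)$ for $0\leq i<\lambda$;
\item[(S2)] $0\leq\lambda n'-o_u\leq z_u$, where $o_u=\sigma(M_u)-\sum_{u'}\mu(u,u')$.
\end{itemize}
A decomposition gives a scheme on every $Q$: orient each star away from its centre, and let $Z_x$ be the set of leaves in $Q$ of the star corresponding to $x$. Condition (S1) survives adding elements to $M_u$ or increasing its elements.

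\begin{lemma}\label{L:extend}
Consider a scheme with $\max(M)\leq n'$. Suppose its free elements are assigned to $V\setminus Q$ so that, for some $j$, each vertex receives $j$ elements with $Z_x=Q$ and at most one other element with $Z_x\neq\emptyset$. Then the elements at each vertex of $V\setminus Q$ can be decreased by a total of at most $\lambda q$ to give a \emph{residual assignment} with sum $\lambda\binom{n'}2$ (zeros being discarded), such that the original assignment is realisable if the residual one is realisable in $\lambda K_{V\setminus Q}$.
\end{lemma}

\begin{proof}
Let $u\in Q$. Each vertex outside $Q$ has $j$ or $j+1$ elements with $u\in Z_x$. By (S2) we can select $\lambda n'-o_u$ of these elements so that the numbers selected at different vertices differ by at most one. These numbers are at most $\lambda$, since $o_u\geq0$ by (S1). Make $u$ a leaf of each selected star and decrease the corresponding element by one.

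Orient the other $o_u$ edges between $u$ and $V\setminus Q$ away from $u$. Their multiplicities differ by at most one. The condition of Lemma~\ref{L:GR} for all the edges leaving $u$ holds when $in'\leq o_u$ because $\max(M)\leq n'$, and otherwise holds by (S1) or because $i\geq\lambda$. Doing this for each $u\in Q$ uses up the stars centred in $Q$ and covers precisely the edges that meet $Q$.
\end{proof}

The \emph{record} of a choice lists, for each $u\in Q$, the numbers $\sigma(M_u)$ and $z_u$ and the $\lambda$ largest elements of $M_u$. Whether a choice is a scheme depends only on its record. We can find one choice for each attainable record by dynamic programming: process the elements in turn, try the at most $q+2^q$ options for each, and retain one partial choice for each record.

\section{Proof of Theorems~\ref{T:param} and \ref{T:window} when \texorpdfstring{$\lambda$}{lambda} is odd}

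In this section $\lambda=2\ell+1$ and $L=\ell+1$. Here and in the next section, $C$ denotes a sufficiently large constant depending only on $\lambda$.

\begin{lemma}\label{L:oddred}
Given an instance of \textsc{equal partition} and an integer $n_1\geq Cqta$, one can construct in time polynomial in $n_1$ an instance $M$ of order $n$, with $n_1\leq n=O(n_1)$ and $\max(M)\leq\alpha'N+O(q)$, that is feasible if and only if the partition exists.
\end{lemma}

\begin{proof}
By adding fewer than $2\ell$ numbers equal to $a$, we may assume that $q\equiv1\pmod{2\ell}$. Let $D$ be the least multiple of $\ell$ with $Da\geq n_1+q$, and define integers by
\[\ell d=Da-\tfrac{q-1}2,\qquad n'=2Ld+1,\qquad n=n'+q,\qquad m=N-d=\lambda d+q=\alpha'N+\tfrac q{\lambda+1}.\]
Both $D$ and $m-Da$ exceed $\lambda q$. Let $M$ consist of $Ln-q$ copies of $m$ together with $Da_1,\ldots,Da_t$. We have
\[Lm=\ell N+\tfrac{n'-1}2+q\qquad\text{and}\qquad\ell m+Da=\ell N+\tfrac{q-1}2=\ell n'+\tfrac\lambda2(q-1),\]
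and it follows that $\sigma(M)=\lambda\binom n2$.

\textbf{`If' direction.} Choose a set $Q$ of $q$ vertices. Give each of them $\ell$ copies of $m$ and one scaled class of the partition, and give every other vertex $L$ copies of $m$. Take a tournament that is regular on $Q$ and on $V\setminus Q$ and has all its other arcs directed towards $Q$. Add $\ell$ edges each way between each pair of vertices. The out-degrees are the assigned sums, and Lemma~\ref{L:GR} applies.

\textbf{`Only if' direction.} In a decomposition, let $Q$ consist of $q$ vertices that are the centres of the fewest stars of size $m$. At least $Ln'$ such stars are centred outside $Q$. Each has at least $\lambda d$ edges within $V\setminus Q$, and there are only $Ln'\lambda d$ such edges. So there are exactly $Ln'$ of these stars and each has all of $Q$ among its leaves. No other star is centred outside $Q$, since all sizes exceed $q$.

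The stars centred at $u\in Q$ thus have $\ell n'$ edges to $V\setminus Q$ and at most $\lambda(q-1)$ other edges. Hence $|\sigma(M_u)-\ell m-Da|<\lambda q$. It follows that $M_u$ has at most $\ell$ copies of $m$, and so exactly $\ell$ by counting. Its other elements sum to a multiple of $D$, which must be $Da$.
\end{proof}

We turn to the algorithm. Let $m=\lfloor\alpha'N\rfloor+k$, so that $d=\frac N{2L}-O(k)$. Put $\eta=(1-\alpha')/4$ and $\theta=\alpha'/2-\eta$, and note that $\theta<\frac12-\eta=\alpha'-\theta$. Call a size \emph{big} if it exceeds $\theta N$, and \emph{small} otherwise. To \emph{deal} big elements is to distribute them cyclically among the vertices in nonincreasing order. If each vertex is dealt $L$ of them, the resulting sums differ by at most $m-\theta N$, by telescoping.

\begin{lemma}\label{L:manybig}
If $n\geq Ck$, then every instance with $\max(M)\leq m$ and at least $Ln$ big elements is feasible.
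\end{lemma}

\begin{proof}
Let $G=\lfloor n/2\rfloor-1\geq m-\theta N$. Deal the $Ln$ largest elements, and let $x$ be the least of them. Give each remaining element in turn to a vertex whose current sum is least. Let $\sigma_{\min}$ be the least final sum and put $e_v=(\sigma(M_v)-\sigma_{\min}-G)^+$. Then $e_v\leq\sigma(M_v)-\sigma_L(M_v)$ and $e_v\leq(x-G)^+$. The mean of the $e_v$ is at most $\ell d$. This is clear if $x\leq G+\ell d$, and otherwise the mean is at most $\lambda N/2-Lx=O(k)$.

Take a cyclic order of $V$, and let each vertex $v$ in turn send arcs to the next $e_v$ vertices in this order, continuing from where its predecessor stopped and allowing loops. The in-degrees $i_v$ differ by at most one and are at most $\ell d$. The integers $\sigma(M_v)-\ell N-e_v+i_v$ have sum $\binom n2$ and differ by at most $G+1\leq n/2$, so they are the out-degrees of a tournament.

Add to this tournament $\ell$ edges each way between each pair of vertices. For each non-loop arc $uv$ sent above, reverse an edge so that it points from $u$ to $v$. Now $\sigma(M_v)$ edges leave $v$, with multiplicities between $\ell-1$ and $\ell+2$. At most $\ell d\leq\ell N-\sigma_\ell(M_v)$ of the multiplicities equal $\ell-1$, and at most $e_v$ equal $\ell+2$. So Lemma~\ref{L:GR} applies.
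\end{proof}

\begin{lemma}\label{L:oddalg}
If $n\geq2^{Ck}$, the feasibility of an instance with $\max(M)\leq m$ can be decided in time $n^{O(k)}$.
\end{lemma}

\begin{proof}
Let $T$ be the number of big elements and $U$ the sum of the small ones. Merge pairs of small elements until at most one remains. The new elements are at most $2\theta N\leq m$. If there are now at least $Ln$ big elements, then $M$ is feasible by Lemma~\ref{L:manybig}. Otherwise $T<Ln$ and
\[(Ln-T)\alpha'N-Lnk\leq\lambda\tbinom n2-Tm\leq U\leq2\theta N(Ln-T).\]
Since $2\theta<\alpha'$, we may therefore assume that the original instance satisfies
\begin{equation}\label{E:oddstable}
0<Ln-T=O(k),\qquad U=O(kn),\qquad\sum_{x\text{ big}}(m-x)=O(kn).
\end{equation}

Call a free small element with $Z_x\neq\emptyset$ a \emph{helper}. Call a choice \emph{normal} if it has exactly $Ln'$ free big elements, each with $Z_x=Q$, and at most $q2^q$ helpers. We show that $M$ is feasible if and only if it has a normal scheme with $q=O(k)$.

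Suppose there is a decomposition, and let $Q$ be the set of vertices that are not the centre of exactly $L$ big stars. A vertex that is the centre of fewer than $L$ meets at least $\lambda N-\ell m-Ln=\ell d-L=\Omega(n)$ edges of small stars. By \eqref{E:oddstable} there are $O(k)$ such vertices. As $T<Ln$, it follows that $q=O(k)$.

Take the scheme on $Q$ given by the decomposition and enlarge $Z_x$ to $Q$ for each free big $x$. Apply the following operations for as long as possible, giving priority to the first.
\begin{itemize}[itemsep=0mm]
\item If $o_u\geq\ell n'$, remove $u$ from the sets of all helpers.
\item If $|Z|$ helpers have the same set $Z$, move one of them into $M_u$ for each $u\in Z$.
\end{itemize}
The first preserves (S2) because $z_u\geq Ln'$. For $u\in Z$, the second lowers $z_u$ by $|Z|$ and raises $o_u$ by at least $|Z|$, to at most $\ell n'+m\leq\lambda n'$. So we end with a normal scheme.

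Conversely, take a normal scheme with $q=O(k)$. Deal the free big elements to $V\setminus Q$ and put the helpers at distinct vertices, as we may since $q2^q\leq n'$. Give each other free element in turn to a vertex of $V\setminus Q$ whose small elements have least sum. By \eqref{E:oddstable}, the sum at $v$ is $Lm-f_v+h_v$, where $f_v$ and $h_v$ lie between $0$ and $(\frac12-\eta)n+O(k)$ and $\sum_v(f_v+h_v)=O(kn)$.

Apply Lemma~\ref{L:extend} and write the residual sum at $v$ as $\frac\lambda2(n'-1)+\xi_v$. Then $\sum_v\xi_v=0$, $|\xi_v|\leq(\frac12-\eta)n+O(k)$ and $\sum_v|\xi_v|=O(kn)$. It follows that $|\sum_{v\in X}\xi_v|\leq\frac12|X|(n'-|X|)$ for all $X\subseteq V\setminus Q$: use the bound on $|\xi_v|$ if $|X|\leq\eta n$, the bound on $\sum_v|\xi_v|$ if $\eta n<|X|\leq n'/2$, and complements otherwise. By \eqref{E:Landau} there is a tournament on $V\setminus Q$ with out-degrees $\frac12(n'-1)+\xi_v$. Adding $\ell$ edges each way between each pair and applying Lemma~\ref{L:GR} realises the residual assignment. So $M$ is feasible.

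For each $q=O(k)$, run the dynamic program with $Z_x=Q$ for free big elements, adding to the record the numbers of helpers and of free big elements. There are $n^{O(k)}$ records. Complete each normal choice found to an assignment as above, and test whether it is realisable. If $M$ is feasible, one of these choices is a scheme and its test succeeds.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorems~\ref{T:param} and \ref{T:window} when $\lambda$ is odd}}]
The algorithmic statements follow from Lemma~\ref{L:oddalg}. Lemma~\ref{L:oddred} with $n_1=O(qta)$, together with (H1) and (H2), gives the hardness statements of Theorem~\ref{T:param}(a).

For Theorem~\ref{T:window}, choose $n_1$ so that also $g(n_1)\geq Cq$. If $g(n)=\Omega(n^\eps)$, then $n_1$ can be polynomial in $qta$, which proves $\mathsf{NP}$-hardness. Membership of $\mathsf{NP}$ is clear because $n\leq|M|$. If $g$ is merely unbounded, we can take $n_1\leq Cqta+f_1(q)$ for a computable $f_1$. A polynomial time algorithm would then make \textsc{equal partition} fixed-parameter tractable.
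\end{proof}

For odd $\lambda$, Theorem~\ref{T:window}(a) can also be read off from \cite[Lemma 11]{CH}.

\section{Proof of Theorems~\ref{T:param} and \ref{T:window} when \texorpdfstring{$\lambda$}{lambda} is even}

In this section $\lambda=2\ell$. Let $\beta=3-2\sqrt2=0.171\ldots$ and $\kappa=1-1/\sqrt2=0.292\ldots$. Then $\alpha'=1-\beta/\ell$ and
\begin{equation}\label{E:square}
x(1-2x)-\beta(1-x)=-2(x-\kappa)^2.
\end{equation}

\begin{lemma}\label{L:evenred}
Given an instance of \textsc{equal partition} and an integer $n\geq Cqta$, one can construct in time polynomial in $n$ an instance $M$ of order $n$, with $\max(M)\leq\alpha'N+O(ta)$, that is feasible if and only if the partition exists. If it is promised that a partition, when one exists, can be chosen with at most $\ell$ numbers in each class, then $O(ta)$ can be replaced by $O(q+a)$.
\end{lemma}

\begin{proof}
Let $D=1$ if the promise is made and $D=t+1$ otherwise. Put
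\[\gamma=\lceil\kappa N/\ell\rceil,\qquad s=\ell\gamma-Da,\qquad r=n-q-s,\qquad W=N-(\ell+1)\gamma.\]
Choose integers $d_1,\ldots,d_r$, as equal as possible, with $\sum_i(d_i+(\ell-1)\gamma)=s(W-q)$. Since $\kappa(1-2\kappa)=\beta(1-\kappa)$, we have $d_i=\beta N/\ell+O(Da+q)$. In particular $d_i\geq0$ and $d_i+(\ell-1)\gamma\leq s$.

Take $\ell n+s$ \emph{long} elements, of which $r$ are marked and equal to $N-d_1,\ldots,N-d_r$, and the others are equal to $N-\gamma$. If $D=t+1$, add the new elements $Da_1,\ldots,Da_t$. If $D=1$, instead increase $t$ of the unmarked elements by $a_1,\ldots,a_t$. In either case call the $Da_i$ \emph{bonuses}. The resulting multiset $M$ has sum $\ell nN$ and obeys the stated bound.

\textbf{`If' direction.} Give each of $q$ vertices $\ell$ unmarked long elements and the bonuses from one class, so that $w_v=-s$. Give each of $r$ vertices one marked and $\ell-1$ unmarked long elements, so that $-s\leq w_v\leq0$. Give each of the other $s$ vertices $\ell+1$ unmarked long elements, so that $w_v=W$. Let each vertex $v$ of the first two kinds receive arcs from $-w_v$ vertices of the third kind, taken in cyclic order. Each vertex of the third kind then has out-degree $W$, and Lemma~\ref{L:digraph} applies.

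\textbf{`Only if' direction.} Take a realisable assignment. Since $(\ell-1)N+qDa+|M|<2\ell N$, every vertex has at least $\ell$ long elements by \eqref{E:degree}. At most $s$ vertices have more than $\ell$, and at most $r$ have a marked element. So at least $q$ vertices have exactly $\ell$ long elements, all unmarked. As $|M|=\ell n+s+D-1$, \eqref{E:degree} shows that the bonuses at each such vertex sum to at least $Da-(D-1)$, and hence to at least $Da$. All the bonuses together sum to $qDa$, so we obtain the partition.
\end{proof}

For the algorithm, let $m=\lfloor\alpha'N\rfloor+k$, so that $\ell d=\beta N-O(k)$. All instances from here on have elements at most $m$. We assume that $n\geq Ck^2$, where $C$ is chosen after all the implicit constants below.

Put $\rho=1/(300\ell^2)$. Call a size \emph{large} if its deficiency is within $\rho n$ of $\beta n/\ell$, and \emph{medium} if its deficiency is within $\rho n$ of $\kappa n/\ell$. These two classes are disjoint. Sizes in either class are \emph{regular}, and they exceed $0.7n$.

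\begin{lemma}\label{L:stable}
Suppose a balanced assignment of an $m$-reduced instance has an obstruction of size $b$. Then $b=\kappa n+O(\sqrt{kn})$, and the instance has
\begin{itemize}[itemsep=0mm]
\item[\textup{(i)}] $\ell n+b+O(k)$ regular elements, $n-b+O(k)$ large elements and $O(k)$ irregular elements;
\item[\textup{(ii)}] at least $n/4$ medium elements of deficiency at most $b/\ell+O(k)$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $16\ell d>N$, outcome (a) of Lemma~\ref{L:structure} holds, and we use its notation. Let $y=\ell c-b$, so that $1\leq y\leq(\ell-1)(b-\ell d)+\ell$. By \eqref{E:square},
\begin{align}
0\leq\ell\Phi(b,c)&\leq b(N-2b)-(N-b)\ell d+y\big(N-(\ell+2)b\big)\nonumber\\
&=-2(b-\kappa N)^2+y\big(N-(\ell+2)b\big)+O(kn).\label{E:stab}
\end{align}
Suppose that $\ell\geq2$ and $(\ell+2)b\leq N$. Because $b\geq\ell d>N/6$, we have $(\ell-1)(N-(\ell+2)b)\leq N-4b$. The expression in \eqref{E:stab} is then at most
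\[-2(b-\kappa N)^2+(b-\beta N)(N-4b)+O(kn)=-\big(6b^2-(2+5\beta)bN+2\beta N^2\big)+O(kn).\]
This is negative since $(2+5\beta)^2<8.2<48\beta$, a contradiction.

So either $\ell=1$ and $y=1$, or $\ell\geq2$ and $(\ell+2)b>N$. In both cases \eqref{E:stab} gives $\Phi(b,c)=O(kn)$ and $b=\kappa n+O(\sqrt{kn})$. As $4\kappa>1$, it then gives $y=O(k)$. Thus $c=b/\ell+O(k)$ and $c-d=\Omega(n)$. Now \eqref{E:key} shows that $|P|=O(k)$, that $\gamma=c+O(k)$, and that all but $O(k)$ vertices are \emph{good}, meaning that they lie in $S\cup R$ and have $\Delta_v\leq\rho n/2$.

Let $v\in S$ be good. Then $w_v>0.4n>\gamma$. So $|M_v|=\ell+1$, and (B2) applied to $u$ and $v$ shows that every deficiency at $v$ is at least $\gamma\geq c$. These deficiencies sum to $(\ell+1)c+\Delta_v$. Hence they lie in $[c,c+\Delta_v]$ and all the elements of $M_v$ are medium. At least half of the vertices of $S$ have $\Delta_v=O(k)$, which proves (ii). Fix one such vertex $v'$.

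Let $v\in R$ be good. Its deficiencies are at most $p_v<w_{v'}-w_v$, so by (B2) none of its elements is smaller than an element of $M_{v'}$. Its deficiencies are therefore at most $c+O(k)$. The least of them, $d_v$, is below $\gamma$ because $p_v<\ell\gamma$. Then (B2) applied to $u$ and $v$ gives $b+1-p_v\leq\gamma-d_v$. It follows that $d\leq d_v\leq d+\Delta_v+O(k)$, and that the other deficiencies sum to $p_v-d_v\geq(\ell-1)c-O(k)$. So $M_v$ has one large and $\ell-1$ medium elements. As $|S|=b$ and $|R|=n-b-O(k)$, (i) follows.
\end{proof}

Fix $b=\kappa n+O(\sqrt{kn})$. Call an instance \emph{close} if it has $\ell n+b+O(k)$ regular elements, $n-b+O(k)$ large elements and $O(k^2)$ irregular elements. Give large, medium and irregular elements \emph{weights} $2$, $1$ and $0$. A close instance has total weight $(\ell+1)n+O(k)$.

Call a choice \emph{ample} if its free elements have weight at least $(\ell+1)n'$. Consider an ample scheme with $q=O(k)$ for a close instance. By (S2), each $M_u$ has sum at most $\lambda n$ and so contains at most $2\lambda$ regular elements. Hence there are $\ell n'+s$ free regular elements, where $s=b+O(k)$, and at least $n'-s$ of them are large. A \emph{standard completion} gives each of $n'-s$ vertices outside $Q$ one large element, $\ell-1$ other regular elements and at most one irregular element. It gives each of the other $s$ vertices $\ell+1$ regular elements. There is room for all the irregular elements because $n\geq Ck^2$.

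\begin{lemma}\label{L:complete}
For a close instance, any standard completion of an ample scheme with $q=O(k)$ is realisable.
\end{lemma}

\begin{proof}
We may enlarge $Z_x$ to $Q$ for each free regular $x$, and then apply Lemma~\ref{L:extend} with $j=\ell$. Let $w_v$ and $p_v$ refer to the residual assignment on $V\setminus Q$. Put $\pi=(\beta+(\ell-1)\kappa)/\ell$ and $\zeta=1/(100\ell)$, and note that $\pi+\zeta<\kappa$. Every vertex has $w_v\geq-(\pi+\zeta)n$. All but $O(k^2)$ vertices were given either exactly one large and $\ell-1$ medium elements, or exactly $\ell+1$ medium elements. These vertices satisfy
\[p_v\geq(\pi-\zeta)n\qquad\text{and}\qquad w_v\leq(1-\kappa-\kappa/\ell+\zeta)n.\]

Suppose the residual assignment has an obstruction of size $h$. By \eqref{E:low}, $h<(\pi+\zeta)n$. If $h\leq\ell(n'-1-m)$, then every vertex has $p_v\geq h$ and $w_v\leq(\ell+1)m-\ell(n'-1)\leq n'-h$, contrary to \eqref{E:obs}. So $h>\ell(n'-1-m)>n/6$. The right side of \eqref{E:obs} is at least
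\[\big(n'-h-O(k^2)\big)(h-2\zeta n)\geq(1-\kappa)nh-2\zeta n^2,\]
and its left side is at most $(1-\kappa-\kappa/\ell+\zeta)nh+O(k^2n)$. Since $(\kappa/\ell-\zeta)/6>2\zeta$, this is a contradiction. Lemma~\ref{L:digraph} completes the proof.
\end{proof}

\begin{lemma}\label{L:evenalg}
If $n\geq Ck^2$, the feasibility of an instance with $\max(M)\leq m$ can be decided in time $k^{O(k)}n^{O(1)}$.
\end{lemma}

\begin{proof}
Merge pairs of elements that are both at most $m/2$ for as long as possible. After at most one more merge we have an $m$-reduced instance $M'$. Call its elements that arose from merges \emph{composite}. Find a balanced assignment of $M'$. If it is realisable, then $M$ is feasible. Otherwise Lemma~\ref{L:stable} applies. Choose an integer $K=\Theta(k)$ that bounds the error terms in (i) and such that the deficiencies in (ii) are at most $(b+K)/\ell$.

\emph{Claim.} Let $X$ be a close instance with $T$ regular elements, including at least $n/5$ of those in (ii). Let $q=O(k)$ be a positive integer such that $X$ has weight at least $(\ell+1)n-q$. Then $X$ is feasible if
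\begin{equation}\label{E:help}
\sum_{x\in X\text{ irregular}}\min(x,q)\geq q(\ell n+b+K-T).
\end{equation}

To prove this, give each vertex of a set $Q$ of size $q$ exactly $\ell$ elements from (ii), and orient $\ell$ edges each way between each pair in $Q$. Then (S1) holds and $0\leq\lambda n'-o_u\leq\ell n'+b+K$. Put $Z_x=Q$ for each free regular $x$, and give the irregular elements consecutive sets of $\min(x,q)$ vertices in a cyclic order of $Q$. By \eqref{E:help},
\[z_u\geq(T-\ell q)+(\ell n+b+K-T)=\ell n'+b+K.\]
So we have a scheme. It is ample, and Lemma~\ref{L:complete} proves the claim.

\textbf{Case 1.} Suppose $M'$ has more than $3K$ composite elements. At least $2K$ of them are regular and were formed from two parts that are at most $m/2$. These parts are irregular and exceed $0.2n$. Undo $2K$ such merges to obtain $X$. Then $T\geq\ell n+b-3K$, and the claim applies with $q=6K$. So $X$, and hence $M$, is feasible.

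\textbf{Case 2.} Suppose $M'$ has at most $3K$ composite elements. No merge involves two regular elements. So in every instance arising in the merging process, the regular elements agree with those of $M'$ with $O(k)$ exceptions. Choose $q=\Theta(k)$ so that each of these instances has weight at least $(\ell+1)n-q$ and at least $\ell n+b+K-q$ regular elements.

Suppose the left side of \eqref{E:help} is at least $q^2$ for $X=M$. The last instance in the process with this property has $O(k^2)$ irregular elements, since either it is $M'$ or its successor has fewer than $q^2$. By the claim it is feasible, and so is $M$. We may therefore assume that $M$ is close, that it has fewer than $q$ irregular elements of size at least $q$, and that its elements of size less than $q$ sum to less than $q^2$.

Let the \emph{pool} consist of the irregular elements, the $2\lambda q$ greatest large elements and the $2\lambda q$ greatest medium elements. We show that if $M$ is feasible, then it has an ample scheme on $q$ vertices in which every $M_u$ lies in the pool.

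Given a decomposition, let $Q$ consist of $q$ vertices whose multisets have least weight. Either every vertex outside $Q$ has weight at least $\ell+1$, or every vertex in $Q$ has weight at most $\ell$. In both cases the scheme on $Q$ is ample. From now on, take $Z_x=Q$ for every free $x\geq q$. Exchange the large elements assigned to $Q$ for the same number of the greatest large elements of $M$, matching them in order of size so that none decreases. Do the same for the medium elements. Now every $M_u$ lies in the pool. The weights and the $z_u$ are unchanged, and the only condition that can have failed is $o_u\leq\lambda n'$.

If it fails at $u$, free elements of $M_u$ one at a time until it holds, putting $Z_x=\emptyset$ for any freed $x<q$. Then
\[\sigma(M_u)\geq o_u>\lambda n'-m\geq(\lambda-1)m+\lambda q,\]
which implies (S1). Also $\lambda n'-o_u<m\leq z_u$, which gives (S2). This is the required scheme.

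The algorithm tries all $k^{O(k)}$ ways of placing or leaving free the $O(k)$ pool elements of size at least $q$. For each, it runs the dynamic program over the elements of size less than $q$. These sum to less than $q^2$, so each of the $O(k)$ entries of the record takes $k^{O(1)}$ values. For each ample choice found, it forms a standard completion and tests whether it is realisable. If $M$ is feasible, one of these choices is a scheme, and its test succeeds by Lemma~\ref{L:complete}.
\end{proof}

\begin{proof}[\textbf{\textup{Proof of Theorems~\ref{T:param} and \ref{T:window} when $\lambda$ is even}}]
Lemma~\ref{L:evenalg} gives Theorem~\ref{T:param}(b). If $k=O(\log n/\log\log n)$, then $n\geq Ck^2$ for all large $n$ and $k^{O(k)}$ is polynomial in $n$. This gives the first statement of Theorem~\ref{T:window}(c). Lemma~\ref{L:evenred} and (H1), with $n$ a suitable polynomial in $qta$, give Theorem~\ref{T:window}(a).

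Finally, apply (H3) with $\eps/2$ to a formula with $\nu$ clauses, and then apply Lemma~\ref{L:evenred} with $n=2^{\lceil\nu/\log\nu\rceil}$. The largest size exceeds $\alpha'N$ by at most $O(\nu^{2+\eps/2})=o(\log^{2+\eps}n)$. If $\ell\geq4$ the promise holds, and the excess is at most $O(\nu^{1+\eps/2})=o(\log^{1+\eps}n)$. A polynomial time algorithm would thus solve \textsc{3-sat} in time $2^{o(\nu)}$, which contradicts ETH by \cite{IPZ}.
\end{proof}

\section{Conclusion}

Theorem~\ref{T:exact} settles which bounds on the largest star guarantee a decomposition. Subject to the usual complexity assumptions, Theorem~\ref{T:window} determines where tractability ends for odd $\lambda$, and does so to within a factor of $(\log n)^{o(1)}$ in the excess for even $\lambda\geq8$. For $\lambda\in\{2,4,6\}$ we have not closed the gap between $\log n/\log\log n$ and $\log^{2+\eps}n$. A version of (H3) with three numbers in each class would close it for $\lambda=6$, by Lemma~\ref{L:evenred}. Another natural problem is to find the corresponding thresholds for $\lambda$-fold complete uniform hypergraphs, the setting of Lonc's theorem.

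\end{document}
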